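\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,mathrsfs,enumitem,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\MR}{\mathrm{MR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
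\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations without global well-posedness]{Large deviations for stochastic evolution equations without global well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the small-noise large deviation principle (LDP) for quasilinear parabolic stochastic evolution equations with critical nonlinearities and gradient noise under local assumptions only. Both the equation and its skeleton equation may blow up, and no a priori estimate is assumed. The LDP holds on a space of explosive paths. It follows from non-asymptotic Freidlin--Wentzell bounds in tubes of the optimal width $\sqrt\eps$, which in the critical variational setting are uniform over all initial data.

For globally well-posed equations, we deduce that the LDP holds in the maximal regularity norm if and only if no control makes the skeleton equation blow up. As an application, we determine the exact exponential rate of the blow-up probability for the focusing cubic heat equation.
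\end{abstract}

\maketitle

\section{Introduction}

We study the limit $\eps\downarrow0$ in the quasilinear parabolic equation
\begin{equation}\label{eq:intro}
\ddd Y^\eps+A(t,Y^\eps)\dd t=\sqrt\eps\,B(t,Y^\eps)\dd W,\qquad Y^\eps(0)=x,
\end{equation}
driven by a cylindrical Brownian motion on a Hilbert space $U$. The large deviations of $Y^\eps$ are governed by the skeleton equation, in which $\sqrt\eps\dd W$ is replaced by $\psi\dd t$ for a control $\psi\in L^2(0,T;U)$ of cost $\frac12\|\psi\|^2$.

For coercive coefficients on a Gelfand triple $(V,H,V^*)$, the large deviation principle (LDP) has been obtained with the weak convergence method of \cite{BD}, see for instance \cite{Liu,TV24}. Theewis \cite[Th.\ 2.8]{T} dispensed with coercivity of the pair $(A,B)$. That theorem gives the LDP in $C([0,T];H)\cap L^2(0,T;V)$ under the structural conditions of the local theory and three global hypotheses:
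\begin{enumerate}[label=(\Roman*)]
\item equation \eqref{eq:intro} is globally well-posed;
\item the skeleton solutions are bounded, uniformly over bounded sets of controls;
\item the solutions of the controlled stochastic equations are bounded in probability.
\end{enumerate}
Very recently, Theewis and Veraar \cite{TV26c} treated the weighted $L^p$-setting with $p>2$, building on \cite{TV26a,TV26b}. They keep (I), weaken (II) to global solvability of the skeleton equation, and do not need (III). Under further conditions they also obtain uniformity in $x$. Both papers are thus confined to equations in which neither the noise nor any control can create a singularity. This rules out focusing nonlinearities, and for other models it makes a proof of global regularity a prerequisite for the LDP.

Here we remove \textbf{all global hypotheses}, in a framework that includes both $p=2$ and $p>2$. The results are as follows.
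\begin{itemize}
\item Under local assumptions alone, the maximal solutions satisfy the LDP with a good rate function on a space of explosive paths (Theorem \ref{th:main}).
\item The same theorem gives both Freidlin--Wentzell bounds for each $\eps$, with no loss in the exponent and in tubes of width $C\sqrt\eps$. In the setting of \cite{T}, the constant does not depend on $x\in H$.
\item Let $s_*$ be the least cost of a control that causes blow-up by time $T$. Below the level $s_*$ the bounds hold in the maximal regularity norm. If $s_*=\infty$, the full LDP holds in this norm, even when (I) fails. If $s_*<\infty$ and (I) holds, it fails for \emph{every} candidate rate function (Theorem \ref{th:norm}). So the larger path space cannot be avoided.
\item The blow-up probability is at most $\e^{-(s_*+o(1))/\eps}$. This is sharp for the focusing cubic heat equation (Theorem \ref{th:heat}), but not in general (Example \ref{ex:ito}).
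\end{itemize}
Corollary \ref{cor:L2} spells out the resulting improvement of \cite[Th.\ 2.8]{T}.

Large deviations on a space of explosive paths go back to Azencott \cite{Az}, for finite-dimensional diffusions. For particular SPDEs with additive noise, large deviations in the presence of a finite lifetime appear in \cite{HW,GSS} and \cite[\S10]{GHW}. For Gaussian measures, our two bounds follow from the Cameron--Martin formula and Borell's inequality \cite{Bo}; see \cite{Led} for this route to large deviations.

The proof has three ingredients. First, the linear skeleton estimate and the compactness that we need are both read off from stochastic maximal regularity, by the argument which shows that a Cameron--Martin embedding is compact. Second, we prove a pathwise Lipschitz estimate that is uniform on bounded sets of paths. Freezing coefficients along a partition is standard (compare \cite{TV26a,TV26b}); a reflection argument lets us bound the number of intervals even for critical quasilinear equations. Third, we condition on the rare event and use the drift that $W$ acquires. This drift is due to F\"ollmer \cite{Fo}, see also \cite{Leh}, and we construct it as L\'eonard does in \cite{Leo}.

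\section{Main results}

Fix $T>0$ and a real separable Hilbert space $U$. We write $\|\psi\|$ for the norm of $L^2(0,T;U)$. Let $X_1\into X_0$ be densely embedded real separable UMD spaces of type 2. The space of $\gamma$-radonifying operators is denoted by $\gamma(U,\cdot)$; for Hilbert spaces these are the Hilbert--Schmidt operators. Let $p\in[2,\infty)$ and $\kappa\in\{0\}\cup[0,\frac p2-1)$, and let $L^q_\kappa$ denote $L^q$ for the measure $t^\kappa\dd t$. Put $X\coloneqq(X_0,X_1)_{1-\frac{1+\kappa}p,p}$ and
\[
\MR(0,t)\coloneqq C([0,t];X)\cap L^p_\kappa(0,t;X_1),\qquad \|u\|_t\coloneqq\|u\|_{C([0,t];X)}+\|u\|_{L^p_\kappa(0,t;X_1)}.
\]
The setting of \cite{T} is $(X_1,X,X_0)=(V,H,V^*)$, $p=2$, $\kappa=0$. Equations are understood in integrated form in $X_0$, and forcing terms given on a subinterval are extended by zero.

\subsection{The local assumptions}
As in \cite[\S5]{T}, we allow a vanishing drift, such as an It\^o--Stratonovich correction. We consider
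\begin{equation}\label{eq:SPDE}
\ddd Y+A(t,Y)\dd t=\eta(\eps)\tilde A(t,Y)\dd t+\sqrt\eps\,B(t,Y)\dd W,\qquad Y(0)=x,
\end{equation}
where $\eta(\eps)\to0$, and we set $r_\eps\coloneqq\sqrt\eps+|\eta(\eps)|$. The skeleton equation is
\begin{equation}\label{eq:skel}
u'+A(t,u)=B(t,u)\psi,\qquad u(0)=x.
\end{equation}

A bounded, strongly measurable family $L\colon[0,T]\to\mathscr L(X_1,X_0)$ has \emph{maximal regularity} with constant $M$ if the following holds. For all $t\in(0,T]$ and $f\in L^p_\kappa(0,t;X_0)$, the problem $v'+Lv=f$, $v(0)=0$ has exactly one solution in $\MR(0,t)$, and $\|v\|_t\le M\|f\|_{L^p_\kappa(0,t;X_0)}$.

The first assumption concerns the function spaces and does not involve $A$ or $B$.

\begin{assumption}[Reference problem]\label{ass:lin}
The operator $\Lambda\in\mathscr L(X_1,X_0)$ has maximal regularity, and $\M\into\MR(0,T)$ is a separable Banach space, for instance $\M=\MR(0,T)$. Moreover, $S=S_1+\dots+S_m$ and $\Gamma=\Gamma_1+\dots+\Gamma_m$, where $S_j\into L^1(0,T;X_0)$ and $\Gamma_j\into L^2(0,T;\gamma(U,X_0))$ are separable Bochner spaces over $(0,T)$ with power weights, and $S_1=L^p_\kappa(0,T;X_0)$. There is a constant $C_0$ such that:
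\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $x\in X$ and $f\in S$, the problem $v'+\Lambda v=f$, $v(0)=x$ has a solution with $\|v\|_\M\le C_0(\|x\|_X+\|f\|_S)$.
\item On every stochastic basis, for every $j$ and every progressive $g$ with $\|g\|_{\Gamma_j}\le1$ a.s., the problem $\ddd\zeta+\Lambda\zeta\dd t=g\dd W$, $\zeta(0)=0$ has a solution with $\|\zeta\|_{L^2(\Omega;\M)}\le C_0$.
\end{enumerate}
\end{assumption}

The coefficients are defined on an open set $\O\subset X$. For $R\ge1$, an $\O$-valued $u\in\MR(0,t)$ and an interval $J\subset[0,t]$, put
\begin{gather*}
\O_R\coloneqq\{y\in\O:\|y\|_X\le R,\ \dist(y,X\setminus\O)\ge1/R\},\\
N_t(u)\coloneqq\max\big\{\|u\|_t,\ \dist(u([0,t]),X\setminus\O)^{-1}\big\},\qquad
\ell_J(u)\coloneqq|J|+\|u\|^p_{L^p_\kappa(J;X_1)}.
\end{gather*}
In the main case $\O=X$, we have $N_t(u)=\|u\|_t$. We often suppress the time variable in the coefficients.

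\begin{assumption}[Coefficients]\label{ass:coef}
We have $A(t,v)=A_0(t,v)v-F(t,v)$ and $B=B_1+\dots+B_m$, where $A_0\colon[0,T]\times\O\to\mathscr L(X_1,X_0)$. The maps $F,\tilde A$ and $B_j$ are Borel on $[0,T]\times(X_1\cap\O)$, with values in $X_0$ and $\gamma(U,X_0)$ respectively. For every $R\ge1$ there are a constant $C_R$ and a non-decreasing $\omega_R\colon\R_+\to\R_+$ with $\omega_R(0+)=0$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $y\in\O$, the family $A_0(\cdot,y)$ has maximal regularity; we call its best constant $M(y)$. For $y,y'\in\O_R$ and all $t$,
\[
\|A_0(t,y)\|\le C_R,\qquad\|A_0(t,y)-A_0(t,y')\|\le C_R\|y-y'\|_X.
\]
\item If $J=[a,b]\subset[0,T]$ and $u,v\in\MR(0,b)$ satisfy $N_b(u),N_b(v)\le R$, then
\begin{align*}
\|\one_JF(u)\|_S&\le\omega_R(\ell_J(u)),&\|\one_J(F(u)-F(v))\|_S&\le\omega_R\big(\ell_J(u)+\ell_J(v)\big)\|u-v\|_b,\\
\|B_j(u)\|_{\Gamma_j}+\|\tilde A(u)\|_S&\le C_R,&\|B_j(u)-B_j(v)\|_{\Gamma_j}&\le C_R\|u-v\|_b.
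\end{align*}
\end{enumerate}
\end{assumption}

Nothing is assumed about the growth of the constants in $R$. We need no compact embedding, and no coercivity, not even of $A_0$. The usual criticality conditions imply these assumptions, see Subsection \ref{ss:settings}.

\subsection{The LDP for explosive paths}

\begin{definition}
The space $\cE$ consists of all paths $z\colon[0,T]\cap[0,\tau(z))\to\O$ with a lifetime $\tau(z)\in(0,T]\cup\{\infty\}$ such that $z\in\MR(0,t)$ for all $t$ in the domain of $z$, and $N_t(z)\to\infty$ as $t\uparrow\tau(z)$ if $\tau(z)\le T$. In the latter case we say that $z$ \emph{explodes}. We put $\cE_0\coloneqq\{z\in\cE:\tau(z)=\infty\}$.
\end{definition}

Thus $\cE_0$ is the open set of $\O$-valued paths in $\MR(0,T)$. For $t<\tau(z)$, let
\[
h_R(z,t)\coloneqq\Big(\min\big\{R-\|z\|_t,\ \dist(z([0,t]),X\setminus\O)-1/R\big\}\Big)_+.
\]
For $t\ge\tau(z)$, set $h_R(z,t)=0$ and $N_t(z)=\|y-z\|_t=\|z-y\|_t=\infty$. Following the usual metric on a one-point compactification \cite{Man}, we define
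\[
d_R(y,z)\coloneqq\sup_{t\in[0,T]}\min\big\{\|y-z\|_t,\ h_R(y,t)+h_R(z,t)\big\},\qquad d\coloneqq\sum_{R=1}^\infty2^{-R}(1\wedge d_R).
\]
The next lemma says that $d_R$ is the maximal regularity distance for as long as the paths stay below the level $R$.

\begin{lemma}\label{lem:path}
The $d_R$ are pseudometrics that increase with $R$. For $y,z\in\cE$ and $t\in[0,T]$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t=T$ or $N_t(y)\vee N_t(z)\ge R$, then $d_R(y,z)\le\|y-z\|_t$.
\item If $d_R(y,z)<h_R(z,t)$, then $N_t(y)<R$ and $\|y-z\|_t\le d_R(y,z)$.
\item $(\cE,d)$ is a separable metric space, in which $z_n\to z$ if and only if $\|z_n-z\|_t\to0$ for all $t\in[0,T]$ with $t<\tau(z)$. In particular, $N_T\colon\cE\to[0,\infty]$ is continuous, and $\cE_0$ is open in $\cE$ and carries the topology of $\MR(0,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h_R(z,t)$ increases with $R$, decreases with $t$, and is positive exactly when $N_t(z)<R$. Also $|h_R(y,t)-h_R(z,t)|\le\|y-z\|_t$, which gives the triangle inequality.

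For (i), use the first entry of the minimum at times up to $t$. If $N_t(z)\ge R$, then at later times the second entry is at most $h_R(y,t)\le\|y-z\|_t$; the case $N_t(y)\ge R$ is symmetric. In (ii), the second entry at time $t$ exceeds $d_R(y,z)$. Hence $\|y-z\|_t\le d_R(y,z)$, and then $h_R(y,t)>0$.

By (i) and (ii), $d$ separates points and convergence is as described. Finally, $\cE$ is the union of $\cE_0$ and the sets $\{R\le N_t<\infty\}$ with $t$ rational. On each of these, $d_R$ is dominated by the norm of a separable space, by (i).
\end{proof}

\begin{definition}\label{def:sol}
A \emph{maximal solution} of \eqref{eq:SPDE} is a process $Y$ with paths in $\cE$, on some stochastic basis with a cylindrical Brownian motion $W$, with the following properties: $\tau(Y)$ is a stopping time, $\one_{[0,\tau(Y))}Y$ is progressive, and for every $R$, equation \eqref{eq:SPDE} holds a.s.\ on $[0,\sigma_R]$, where $\sigma_R\coloneqq\inf\{t:N_t(Y)\ge R\}\wedge T$.
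\end{definition}

By Lemma \ref{lem:path}(iii), such a $Y$ is a Borel random variable in $\cE$. From now on, $Y^\eps_x$ denotes any maximal solution, for $\eps\in(0,\eps_0)$. Its existence is a matter for the local theory, and its uniqueness plays no role.

We show in Proposition \ref{prop:skel} that \eqref{eq:skel} has a unique solution $u^\psi_x\in\cE$. Define
\[
I_x(z)\coloneqq\inf\{\tfrac12\|\psi\|^2:u_x^\psi=z\},\qquad\Phi_x(s)\coloneqq\{z\in\cE:I_x(z)\le s\},
\]
with $\inf\varnothing=\infty$. We call $D\subset\O$ \emph{admissible} if for all $R$ and $K$,
\[
\sup\big\{M(u^\psi_x(t)):x\in D,\ \|\psi\|\le K,\ N_t(u^\psi_x)\le R\big\}<\infty.
\]
Compact sets are admissible by Proposition \ref{prop:skel}. The whole of $\O$ is admissible if $M$ is bounded on each $\O_R$. This is so for all semilinear equations and in the setting of \cite{T}.

\begin{theorem}[LDP under local assumptions]\label{th:main}
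Let Assumptions \ref{ass:lin} and \ref{ass:coef} hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $x\in\O$, the family $(Y^\eps_x)$ satisfies the LDP on $\cE$ with good rate function $I_x$. That is, the sets $\Phi_x(s)$ are compact, and for all Borel sets $E\subset\cE$,
\begin{equation}\label{eq:LDP}
-\inf_{E^\circ}I_x\le\liminf_{\eps\downarrow0}\eps\log\P(Y^\eps_x\in E)\le\limsup_{\eps\downarrow0}\eps\log\P(Y^\eps_x\in E)\le-\inf_{\overline E}I_x.
\end{equation}
\item Let $D$ be admissible, $R\ge1$ and $s_0\ge0$. There is a constant $C$ such that for all $x\in D$, $\eps\in(0,\eps_0)$, $s\in[0,s_0]$ and $z\in\Phi_x(s)$,
\begin{align}
\P\big(d_R(Y^\eps_x,z)\le Cr_\eps\big)&\ge\tfrac12\e^{-s/\eps},\label{eq:lower}\\
\P\big(d_R(Y^\eps_x,\Phi_x(s))>Cr_\eps\big)&\le\e^{-s/\eps}.\label{eq:upper}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
Since $d\le d_R+2^{-R}$ for integer $R$, part (2) contains the Freidlin--Wentzell uniform LDP on $(\cE,d)$ over $D$. In the norm topology, the uniform LDP can fail even over bounded sets \cite[\S10]{TV26c}. The width $r_\eps$ is optimal: apply \eqref{eq:lower} with $s=0$ to the scalar process $\sqrt\eps W(t)+\eta(\eps)t$.
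\end{remark}

\subsection{The norm topology}
The least cost of an explosion is
\[
s_*(x)\coloneqq\inf\{\tfrac12\|\psi\|^2:\tau(u^\psi_x)\le T\}\in[0,\infty].
\]
So $s_*(x)=\infty$ means that \eqref{eq:skel} is solvable on $[0,T]$ for every control.

\begin{theorem}[The explosion threshold]\label{th:norm}
Let Assumptions \ref{ass:lin} and \ref{ass:coef} hold and let $x\in\O$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $s_*(x)$ is finite, it is attained. In all cases,
\[
\lim_{R\to\infty}\liminf_{\eps\downarrow0}\eps\log\P(N_T(Y_x^\eps)>R)=\lim_{R\to\infty}\limsup_{\eps\downarrow0}\eps\log\P(N_T(Y_x^\eps)>R)=-s_*(x).
\]
In particular, $\limsup_{\eps\downarrow0}\eps\log\P(\tau(Y_x^\eps)\le T)\le-s_*(x)$.
\item Let $D$ be admissible and let $N_T$ be bounded on $\bigcup_{y\in D}\Phi_y(s_0)$. This holds if $D$ is compact and $s_*>s_0$ on $D$. Then, for $\eps_0$ small enough, Theorem \ref{th:main}\textup{(2)} holds with $d_R$ replaced by the distance of $\M$. An exploding path is at infinite distance from $\M$.
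\item If $s_*(x)=\infty$, then $(Y^\eps_x)$ satisfies the LDP on $\M$ with good rate function $I_x$. Here the event $\{Y_x^\eps\in E\}$, for $E\subset\M$, includes non-explosion.
\item Suppose that $s_*(x)<\infty$ and that $Y^\eps_x\in\cE_0$ a.s.\ for all small $\eps$. Then there is no function $\tilde I\colon\cE_0\to[0,\infty]$ for which the bounds \eqref{eq:LDP} hold on the space $\cE_0$.
\end{enumerate}
\end{theorem}

\subsection{The $L^2$-setting and the $L^p$-setting}\label{ss:settings}
Let $q\in[1,p]$ and let $Z$ be a Banach space. Suppose that a map $\Xi$ satisfies, for $u,v\in X_1\cap\O_R$ and finitely many $\vartheta_i\in[0,1]$,
\begin{equation}\label{eq:power}
\begin{split}
\|\Xi(t,u)\|_Z&\lesssim_R(1+\|u\|_{X_1})^{p/q},\\
\|\Xi(t,u)-\Xi(t,v)\|_Z&\lesssim_R\sum_i(1+\|u\|_{X_1}+\|v\|_{X_1})^{\frac pq-\vartheta_i}\|u-v\|_X^{1-\vartheta_i}\|u-v\|_{X_1}^{\vartheta_i}.
\end{split}
\end{equation}
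For paths as in Assumption \ref{ass:coef}(2), H\"older's inequality gives $\|\Xi(u)\|_{L^q_\kappa(J;Z)}\lesssim_R\ell_J(u)^{1/q}$ and
\[
\|\Xi(u)-\Xi(v)\|_{L^q_\kappa(J;Z)}\lesssim_R\sum_i\big(\ell_J(u)+\ell_J(v)\big)^{\frac1q-\frac{\vartheta_i}p}\|u-v\|_b.
\]
Hence $\Xi$ is allowed as a summand of $B_j$ if $\Gamma_j=L^q_\kappa(0,T;Z)$. It is allowed as a summand of $F$ if $L^q_\kappa(0,T;Z)\into S$ and all $\vartheta_i<p/q$. Inhomogeneities in $S$ and $\Gamma_j$ are allowed as well.

Now let $(V,H,V^*)$ be a Gelfand triple of separable Hilbert spaces, and let $\|\cdot\|_\beta$ be the norm of $V_\beta=[V^*,V]_\beta$. In \cite[Asm.\ 2.1]{T}, the coefficients are measurable and have the form
\[
A(t,v)=A_0(t,v)v-\sum_i\big(\hat F_i(t,v)+\hat f_i(t)\big),\qquad B(t,v)=B_0(t,v)v+G(t,v)+g(t),
\]
with $\hat f_i\in L^{2/(1+2\alpha_i)}(0,T;V_{\alpha_i})$, $\alpha_i\in[0,\frac12]$ and $g\in L^2(0,T;\gamma(U,H))$. The following is required for $u,v\in V$ in any ball of $H$, uniformly on bounded time intervals.
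\begin{itemize}
\item $A_0(t,\cdot)$ and $B_0(t,\cdot)$ are bounded and $H$-Lipschitz, with values in $\mathscr L(V,V^*)$ and $\mathscr L(V,\gamma(U,H))$.
\item $\langle A_0(t,u)w,w\rangle-\frac12\|B_0(t,u)w\|_{\gamma(U,H)}^2\ge c\|w\|_V^2-c'\|w\|_H^2$ for all $w\in V$, with $c>0$.
\item For some $\rho_i>0$ and $\beta_i\in(\frac12,1]$ with $(1+\rho_i)(2\beta_i-1)\le1+2\alpha_i$,
\[
\|\hat F_i(u)\|_{\alpha_i}\lesssim1+\|u\|_{\beta_i}^{1+\rho_i},\qquad\|\hat F_i(u)-\hat F_i(v)\|_{\alpha_i}\lesssim(1+\|u\|_{\beta_i}^{\rho_i}+\|v\|_{\beta_i}^{\rho_i})\|u-v\|_{\beta_i}.
\]
\item In $\gamma(U,H)$, the map $G$ obeys finite sums of such bounds, with $\alpha_i=0$ and $\rho_i\ge0$.
\end{itemize}

\begin{corollary}[$L^2$-setting]\label{cor:L2}
Let $(A,B)$ satisfy \cite[Asm.\ 2.1]{T}. Then \eqref{eq:intro} has a maximal solution for all $x\in H$ and $\eps\in(0,1]$. Theorems \ref{th:main} and \ref{th:norm} hold with $\O=H$ and $\M=C([0,T];H)\cap L^2(0,T;V)$, and $D=H$ is admissible. In particular, if \eqref{eq:intro} is globally well-posed, then the LDP on $\M$ holds if and only if \eqref{eq:skel} is solvable on $[0,T]$ for every control.
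\end{corollary}

\begin{proof}
By \cite[Th.\ 5.5, Th.\ 6.4]{BGV}, there is a solution up to a positive stopping time, and its maximal regularity norm diverges if this time is finite; see \cite[Rem.\ 2.3, Lem.\ 2.10]{T}. This gives a maximal solution.

Let $\Lambda\colon V\to V^*$ be the Riesz map, $S=L^2(0,T;V^*)+L^1(0,T;H)$ and $\Gamma_j=L^2(0,T;\gamma(U,H))$. Assumption \ref{ass:lin} then consists of the classical energy estimates for a linear coercive equation, see \cite[Th.\ 3.1]{T} and \cite[Ch.\ 4]{LR}.

Only the values of $A_0(t,\cdot)$ on $V$ enter the equations, so we may define it on $H$ by continuity. By Lions' theorem (contained in \cite[Th.\ 3.1]{T}), $A_0(\cdot,y)$ has maximal regularity with a constant depending only on $c,c',T$. Thus $M$ is bounded on balls of $H$.

We have $\|u\|_\beta\le\|u\|_H^{1-\vartheta}\|u\|_V^\vartheta$ for $\vartheta=2\beta-1$. Hence $\hat F_i$ satisfies \eqref{eq:power} with $Z=V_{\alpha_i}$ and $p/q=1+2\alpha_i>2\beta_i-1$, and $L^q(0,T;V_{\alpha_i})\into S$ by \cite[(3.2)]{T}. Likewise $G$ satisfies \eqref{eq:power} with $q=2$, and so does $u\mapsto B_0(u)u$, with $\vartheta_i\in\{0,1\}$. The last assertion is Theorem \ref{th:norm}(3),(4).
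\end{proof}

Hypothesis (II) implies $s_*(x)=\infty$, so \cite[Th.\ 2.8]{T} is a special case. The same is true of its perturbed version \cite[Th.\ 5.3]{T}, since the summands of $\tilde A$ there satisfy the first line of \eqref{eq:power}.

\begin{example}[$L^p$-setting]
Let $p>2$, $\mu=1-\frac{1+\kappa}p$ and $X_\theta=[X_0,X_1]_\theta$. Define $p_\alpha$ by $\frac{1+\kappa}{p_\alpha}=\frac{1+\kappa}p+\alpha$. The nonlinearities considered in \cite{TV26b,TV26c} take values in $X_\alpha$ and $\gamma(U,X_{1/2+\tilde\alpha})$, where $0\le\alpha<\mu$ and $0\le\tilde\alpha<\mu-\frac12$. Their Lipschitz bounds are sums of terms
\[
(1+\|u\|^\rho_{(X_0,X_1)_{\varphi,1}}+\|v\|^\rho_{(X_0,X_1)_{\varphi,1}})\|u-v\|_{(X_0,X_1)_{\beta,1}},\qquad\mu<\beta\le\varphi<1,\quad\rho(\varphi-\mu)+\beta\le1+\alpha,
\]
with $\tilde\alpha$ in place of $\alpha$ for the noise, and there are matching growth bounds. By reiteration, this gives \eqref{eq:power} with $\vartheta=\frac{\beta-\mu}{1-\mu}<1$ and $q=p_\alpha$, respectively $q=p_{\tilde\alpha}$. We therefore take
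\begin{gather*}
S_2=L^{p_\alpha}_\kappa(0,T;X_\alpha),\quad\Gamma_1=L^p_\kappa(0,T;\gamma(U,X_{1/2})),\quad\Gamma_2=L^{p_{\tilde\alpha}}_\kappa(0,T;\gamma(U,X_{1/2+\tilde\alpha})),\\
\M=\MR(0,T)\cap H^{\theta,p}(0,T,t^\kappa\dd t;X_{1-\theta}),\qquad1-\mu<\theta<(\tfrac12-\tilde\alpha)\wedge(1-\alpha).
\end{gather*}

Assumption \ref{ass:lin} holds, for instance, under the standard condition that $X_0$ is isomorphic to a closed subspace of some $L^r$, $r\in[2,\infty)$, and $\Lambda$ is invertible with a bounded $H^\infty$-calculus of angle less than $\pi/2$. Part (1) is then \cite[Th.\ 2.11, Rem.\ 2.12]{TV26b}. Part (2) for $\Gamma_1$ is stochastic maximal regularity \cite[\S3]{AV25}. For $\Gamma_2$, apply it with exponent $p_{\tilde\alpha}$ to $\Lambda^{\tilde\alpha}g$, and use the weighted Sobolev embedding $H^{\theta'+\tilde\alpha,p_{\tilde\alpha}}\into H^{\theta',p}$ for $\theta'\in\{0,\theta\}$ together with the trace embedding \cite[(2.4)]{TV26c}.

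So our theorems apply whenever $A_0$ satisfies Assumption \ref{ass:coef}(1). As $\theta$ varies, the norms of $\M$ generate the topology used in \cite{TV26c}.
\end{example}

\section{The skeleton equation}

In this section and the next, Assumptions \ref{ass:lin} and \ref{ass:coef} are in force.

\subsection{Linearized problem}
For $f\in L^1(0,T;X_0)$, let $\cK f$ be the solution in $\MR(0,T)$ of $v'+\Lambda v=f$, $v(0)=0$, if there is one. Since $\Lambda$ has maximal regularity, solutions are unique on every interval $[0,t]$. The solution of $v'+\Lambda v=0$, $v(0)=x$ is denoted by $\mathcal Tx$.

\begin{lemma}\label{lem:CM}
Let $g\in\Gamma$. Then $\cK(g\psi)$ exists for all $\psi\in L^2(0,T;U)$, and $\|\cK(g\psi)\|_\M\le C_0\|g\|_\Gamma\|\psi\|$. If $\psi_n\to0$ weakly, then $\cK(g\psi_n)\to0$ in $\M$.
\end{lemma}

\begin{proof}
By linearity, we may assume $g\in\Gamma_j$. Let $\zeta$ be given by Assumption \ref{ass:lin}(2), and put $W(\psi)=\int_0^T(\psi,\ddd W)$. The It\^o isometry gives $\E[W(\psi)\int_0^tg\dd W]=\int_0^tg\psi\dd r$. Multiplying the equation for $\zeta$ by $W(\psi)$ and taking expectations, we find
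\[
\cK(g\psi)=\E[W(\psi)\zeta],
\]
a Bochner integral in $\M$. The estimate follows from the Cauchy--Schwarz inequality. If $\zeta$ is replaced by a simple function, the operator $\psi\mapsto\E[W(\psi)\zeta]$ has finite rank. Simple functions are dense in $L^2(\Omega;\M)$, so the operator is compact.
\end{proof}

\begin{lemma}\label{lem:change}
Let $L$ have maximal regularity with constant $M$, and suppose that $\cK f$ exists. Then $v'+Lv=f$, $v(0)=0$ has a unique solution in $\MR(0,t)$ for each $t\le T$, and
\[
\|v\|_t\le\big(1+M\sup_r\|\Lambda-L(r)\|\big)\|\cK f\|_t.
\]
\end{lemma}

\begin{proof}
The problem is equivalent to $v_1'+Lv_1=(\Lambda-L)\cK f$, $v_1(0)=0$ for $v_1=v-\cK f$.
\end{proof}

\subsection{Nonlinear problem}
If $y,y'\in\O_R$ and $2C_RM(y)\|y-y'\|_X\le1$, then $M(y')\le2M(y)$, as one sees by moving $A_0(\cdot,y')-A_0(\cdot,y)$ to the right-hand side. Hence $M$ is bounded on compact subsets of $\O$.

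Put $e_R(\delta)\coloneqq\delta^{1/p}+\delta^{1/2}+\omega_R(\delta)$. The next lemma controls the oscillation of a skeleton solution in $X$ by a quantity that is additive in the interval.

\begin{lemma}\label{lem:osc}
Let $u$ solve \eqref{eq:skel} on $[0,b]$ with $N_b(u)\le R$. If $J=[a,b]$ and $\ell_J(u)+\|\one_J\psi\|^2\le\delta$, then
\[
\sup_{t\in J}\|u(t)-u(a)\|_X\le Ce_R(\delta),
\]
where $C$ depends on $R$, but not on $u$, $\psi$, $J$ or $\delta$.
\end{lemma}

\begin{proof}
Let $k=\cK\big(\one_J(\Lambda u-A(u)+B(u)\psi)\big)$. By the assumptions and Lemma \ref{lem:CM}, $\|k\|_T\le Ce_R(\delta)$. The function $v=u-k$ satisfies $v'=-\Lambda v$ on $J$, so
\[
\|v\|_{L^p_\kappa(J;X_1)}+\|v'\|_{L^p_\kappa(J;X_0)}\le Ce_R(\delta).
\]
Fix $t\in J$. Put $w(r)=v(a+r)-v(t-r)$ for $0\le r\le\frac{t-a}2$, and $w(r)=0$ for larger $r$. This function is continuous at $\frac{t-a}2$. Since $r\le a+r$ and $r\le t-r$ on its support, and $\kappa\ge0$,
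\[
\|w\|_{L^p_\kappa(\R_+;X_1)}+\|w'\|_{L^p_\kappa(\R_+;X_0)}\le Ce_R(\delta).
\]
By the trace theorem on $\R_+$ \cite[Th.\ L.2.3]{HNVW}, the left-hand side controls $\|w(0)\|_X=\|v(a)-v(t)\|_X$. Adding the bound for $k$ completes the proof.
\end{proof}

We record an estimate that will be used twice. Let $x_0\in\O_R$, $L=A_0(\cdot,x_0)$ and $\phi\in L^2(0,T;U)$. For $u,y\in\MR(0,b)$ with $N_b(u),N_b(y)\le R$, put
\begin{align*}
\mathcal R(y,u)&\coloneqq L(y-u)-A(y)+A(u)+(B(y)-B(u))\phi\\
&\;=(L-A_0(u))(y-u)+(A_0(u)-A_0(y))y+F(y)-F(u)+(B(y)-B(u))\phi.
\end{align*}
For $J=[a,b]$, Assumptions \ref{ass:lin}(1) and \ref{ass:coef} and Lemma \ref{lem:CM} give, with $C$ depending only on $R$,
\begin{equation}\label{eq:rem}
\|\cK(\one_J\mathcal R(y,u))\|_T\le C\Big(\sup_{t\in J}\|u(t)-x_0\|_X+e_R\big(\ell_J(u)+\ell_J(y)+\|\one_J\phi\|^2\big)\Big)\|y-u\|_b.
\end{equation}

\begin{proposition}[Stability]\label{prop:stab}
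For all $R,K,M_0$ there is a constant $C$ with the following property. Let $t_1\in(0,T]$, $\|\psi\|,\|\phi\|\le K$ and $u,y,\xi\in\MR(0,t_1)$, with $N_{t_1}(u),N_{t_1}(y)\le R$. Suppose that on $[0,t_1]$, the path $u$ solves \eqref{eq:skel}, that $M(u(\cdot))\le M_0$, and that
\begin{equation}\label{eq:diff}
y-u=\xi+\cK\big(\Lambda(y-u)-A(y)+A(u)+(B(y)-B(u))\phi\big).
\end{equation}
Then $\|y-u\|_{t_1}\le C\|\xi\|_{t_1}$. If $t_1=T$ and $\xi\in\M$, then also $\|y-u\|_\M\le C\|\xi\|_\M$.
\end{proposition}

\begin{proof}
The set function $\nu(J)=\ell_J(u)+\ell_J(y)+\|\one_J\psi\|^2+\|\one_J\phi\|^2$ is a measure on $[0,t_1]$ without atoms, of mass at most $2(T+R^p+K^2)$. Given $\delta>0$, we can thus split $[0,t_1]$ into at most $1+2(T+R^p+K^2)/\delta$ intervals of measure at most $\delta$.

Let $J=[a,b]$ be one of them, and take $x_0=u(a)$ and $L=A_0(\cdot,x_0)$. Put $w=y-u$. By \eqref{eq:diff}, the function $v=w-\xi$ satisfies
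\[
v'+Lv=(\Lambda-L)\xi+\mathcal R(y,u)\quad\text{on }[0,b],\qquad v(0)=0.
\]
Apply Lemma \ref{lem:change}, and use \eqref{eq:rem} once on $[0,a]$ and once on $J$. Together with Lemma \ref{lem:osc}, this gives
\[
\|w\|_b\le C_1\big(\|\xi\|_{t_1}+\|w\|_a+e_R(\delta)\|w\|_b\big),
\]
where $C_1$ depends only on $R,K,M_0$. Choose $\delta$ with $C_1e_R(\delta)\le\frac12$. Then $\|w\|_b\le2C_1(\|\xi\|_{t_1}+\|w\|_a)$. As $w(0)=\xi(0)$, induction over the intervals proves the first claim. If $t_1=T$, the last term of \eqref{eq:diff} has $\M$-norm at most $C\|w\|_T$, which proves the second.
\end{proof}

\begin{proposition}\label{prop:skel}
For $x\in\O$ and $\psi\in L^2(0,T;U)$, there is a unique $u_x^\psi\in\cE$ that solves \eqref{eq:skel} before its lifetime. If $x_n\to x$ in $\O$ and $\psi_n\to\psi$ weakly, then $u_{x_n}^{\psi_n}\to u^\psi_x$ in $\cE$, and also in $\M$ if $u_x^\psi$ does not explode. Compact subsets of $\O$ are admissible.
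\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:stab} with $\xi=0$.

\emph{Continuation.} Let $u\in\MR(0,a)$ be an $\O$-valued solution, where $a\in[0,T)$. For $a=0$ this just means $u(0)=x$. The path
\[
z=\mathcal Tx+\cK\big(\one_{[0,a]}(\Lambda u-A(u)+B(u)\psi)\big)
\]
extends $u$ and satisfies $z'+\Lambda z=0$ on $[a,T]$. Fix $R>N_a(u)$, and take $x_0=u(a)$, $L=A_0(\cdot,x_0)$ and $\phi=\psi$. For $J=[a,b]$ and $\varrho>0$, let
\[
\mathcal B=\{w\in\MR(0,b):w=0\text{ on }[0,a],\ \|w\|_b\le\varrho\}.
\]
If $\varrho$ and $b-a$ are small, then $N_b(z+w)\le R$ for all $w\in\mathcal B$. By Lemma \ref{lem:change}, we can define $\Pi w$ as the solution of
\[
v'+Lv=\one_J\big(\Lambda z+Lw-A(z+w)+B(z+w)\psi\big),\qquad v(0)=0.
\]
It vanishes on $[0,a]$. The difference $\Pi w_1-\Pi w_2$ has forcing $\one_J\mathcal R(z+w_1,z+w_2)$. By \eqref{eq:rem}, we can fix $\varrho$ so that $\Pi$ has Lipschitz constant at most $\frac12$ on $\mathcal B$ for all $b$ close to $a$. Moreover, $\|\Pi0\|_b\to0$ as $b\downarrow a$. So $\Pi$ has a fixed point $w\in\mathcal B$ for some $b>a$, and $z+w$ solves \eqref{eq:skel} on $[0,b]$.

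\emph{Explosion.} Let $t_*\le T$ be the supremum of the existence times, and $u$ the solution on $[0,t_*)$. If $N_t(u)$ is unbounded, then $u\in\cE$ with lifetime $t_*$. Otherwise $N_t(u)\le R$ for some $R$ and all $t<t_*$. By Lemma \ref{lem:osc}, $u(t)$ then converges in $X$ as $t\uparrow t_*$, to a point of $\O_R$. So $u$ is a solution on $[0,t_*]$, and the first step forces $t_*=T$.

\emph{Continuity.} Write $u=u^\psi_x$ and $u_n=u_{x_n}^{\psi_n}$. Fix $t\in(0,T]$ with $t<\tau(u)$, and $R>N_t(u)$. Let $t_n=\inf\{r:N_r(u_n)\ge R\}\wedge t$, which is positive for large $n$. On $[0,t_n]$, the identity \eqref{eq:diff} holds with $y=u_n$, $\phi=\psi_n$ and
\[
\xi_n=\mathcal T(x_n-x)+\cK\big(\one_{[0,t]}B(u)(\psi_n-\psi)\big).
\]
By Lemma \ref{lem:CM}, $\xi_n\to0$ in $\M$. Since $M$ is bounded on the compact set $u([0,t])$, Proposition \ref{prop:stab} gives $\|u_n-u\|_{t_n}\to0$. For large $n$ we get $h_R(u_n,t_n)\ge h_R(u,t)-\|u_n-u\|_{t_n}>0$, and hence $t_n=t$. Thus $u_n\to u$ in $\cE$. If $u$ does not explode, then $u\in\M$ by Assumption \ref{ass:lin}(1) and Lemma \ref{lem:CM}, and the choice $t=T$ gives convergence in $\M$.

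\emph{Admissibility.} Let $D$ be compact, and consider $u_n=u_{x_n}^{\psi_n}$ and $t_n$ with $x_n\in D$, $\|\psi_n\|\le K$ and $N_{t_n}(u_n)\le R$. Along a subsequence, $u_n\to u$ in $\cE$ and $t_n\to t$. For $r<t\wedge\tau(u)$ we have $N_r(u)=\lim N_r(u_n)\le R$, so $\tau(u)>t$. Hence $u_n(t_n)\to u(t)\in\O$, and $M(u_n(t_n))$ is bounded along the subsequence.
\end{proof}

Balls of $L^2(0,T;U)$ are weakly compact. Therefore $\Phi_x(s)=\{u_x^\psi:\|\psi\|^2\le2s\}$, and $\bigcup_{x\in D}\Phi_x(s)$ is compact in $\cE$ whenever $D\subset\O$ is compact.

\section{Proofs of Theorems \ref{th:main} and \ref{th:norm}}

We call $(\Q,\Theta)$ a \emph{tilt} if $\Q\ll\P$ is a probability measure, $\Theta$ is predictable with $\|\Theta\|<\infty$ $\Q$-a.s., and $W^\Q=W-\int_0^\cdot\Theta\dd t$ is a cylindrical Brownian motion under $\Q$, for the $\Q$-completed filtration. For progressive $g$ with paths in $L^2(0,T;\gamma(U,X_0))$, we then have
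\begin{equation}\label{eq:integrals}
\int_0^\cdot g\dd W=\int_0^\cdot g\dd W^\Q+\int_0^\cdot g\Theta\dd t\qquad\Q\text{-a.s.}
\end{equation}
This is clear for elementary $g$. The general case follows by approximation, since convergence in $\P$-probability implies convergence in $\Q$-probability. The same holds for real-valued integrals.

The first lemma shows that conditioning is a tilt. The existence of the drift is known \cite{Fo,Leo}. We include its short proof, and add a bound that holds with fixed probability.

\begin{lemma}\label{lem:cond}
Let $E$ be an event with $\P(E)\ge\e^{-\lambda}$, and let $\Q=\P(\,\cdot\mid E)$. Then there is a tilt $(\Q,\Theta)$ with $\Q(\|\Theta\|\le\sqrt{2\lambda}+4)\ge\frac12$.
\end{lemma}

\begin{proof}
Let $\theta$ be a finite sum of processes $\one_{(a,b]\times E'}\,e$, with $E'\in\mathcal F_a$ and $e\in U$. Write $W(\theta)=\int_0^T(\theta,\ddd W)$. Since $\Q\le\e^\lambda\P$, we have $\E_\Q\exp(W(\theta)-\frac12\|\theta\|^2)\le\e^\lambda$. By Jensen's inequality, $\E_\Q W(\theta)\le\lambda+\frac12\E_\Q\|\theta\|^2$. Optimizing over multiples of $\theta$ gives
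\[
|\E_\Q W(\theta)|\le\sqrt{2\lambda}\,(\E_\Q\|\theta\|^2)^{1/2}.
\]
The Riesz theorem yields a predictable $\Theta\in L^2(\Q\otimes\ddd t;U)$ with $\E_\Q W(\theta)=\E_\Q\int_0^T(\theta,\Theta)\dd t$ for all such $\theta$. This says that $W^\Q e$ is a continuous $\Q$-martingale for every $e\in U$. Its quadratic variation is $t\|e\|_U^2$, because $\Q\ll\P$. By L\'evy's characterization, $(\Q,\Theta)$ is a tilt.

Let $\varrho=\sqrt{2\lambda}+4$, and now put $\theta(t)=\Theta(t)\one_{\{\|\one_{[0,t]}\Theta\|\le\varrho\}}$. Then $\|\theta\|\le\varrho$ everywhere. By \eqref{eq:integrals}, $W(\theta)=W^\Q(\theta)+\varrho^2$ holds $\Q$-a.s.\ on $\{\|\Theta\|>\varrho\}$. A continuous martingale that starts at zero and has quadratic variation at most $\varrho^2$ reaches $c>0$ with probability at most $\e^{-c^2/(2\varrho^2)}$. Therefore
\begin{align*}
\Q(\|\Theta\|>\varrho)&\le\Q\big(W^\Q(\theta)\le-2\varrho\big)+\e^\lambda\,\P\big(W(\theta)\ge\varrho^2-2\varrho\big)\\
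&\le\e^{-2}+\e^{\lambda-(\varrho-2)^2/2}\le2\e^{-2}<\tfrac12.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:tube}
Let $D$ be admissible, $R\ge1$ and $K\ge0$. There is a constant $C$ with the following property. For every $x\in D$, every $\eps$ and every tilt $(\Q,\Theta)$, there is an event $\Omega_0$ with $\Q(\Omega_0)\ge\frac34$ such that
\[
d_R(Y^\eps_x(\omega),u^\psi_x)\le Cr_\eps\quad\text{whenever }\omega\in\Omega_0,\ \|\psi\|\le K\text{ and }\|\sqrt\eps\,\Theta(\omega)-\psi\|\le4\sqrt\eps.
\]
If in addition $N_T<R$ for both paths, then $\|Y^\eps_x(\omega)-u^\psi_x\|_\M\le Cr_\eps$.
\end{lemma}

\begin{proof}
Write $Y=Y^\eps_x$. If $N_0(Y)\ge R$, the distance is zero by Lemma \ref{lem:path}(i) with $t=0$. So assume $N_0(Y)<R$. Then $g=\one_{[0,\sigma_R]}B(Y)$ is a sum of $m$ progressive processes, bounded by $C_R$ in the respective spaces $\Gamma_j$. Assumption \ref{ass:lin}(2), applied under $\Q$, gives a solution of
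\[
\ddd\zeta+\Lambda\zeta\dd t=g\dd W^\Q,\qquad\zeta(0)=0,
\]
with $\Q(\|\zeta\|_\M\le2mC_0C_R)\ge\frac34$. Let $\Omega_0$ be this event, less the $\Q$-null set on which the last equation, \eqref{eq:SPDE} or \eqref{eq:integrals} fails.

The rest of the argument is deterministic. Fix $\omega$ and $\psi$ as in the statement, and put $u=u^\psi_x$ and $\Psi=\sqrt\eps\,\Theta(\omega)$. On $[0,\sigma_R]$, the stochastic integrals cancel in $v=Y-\sqrt\eps\zeta$, and
\[
v'+\Lambda v=\Lambda Y-A(Y)+\eta(\eps)\tilde A(Y)+B(Y)\Psi,\qquad v(0)=x.
\]
Let $t_1=\inf\{t:N_t(Y)\vee N_t(u)\ge R\}\wedge T$. Subtracting the equation for $u$, we obtain \eqref{eq:diff} on $[0,t_1]$, with $y=Y$, $\phi=\psi$ and
\[
\xi=\sqrt\eps\,\zeta+\cK\big(\eta(\eps)\one_{[0,\sigma_R]}\tilde A(Y)+g(\Psi-\psi)\big).
\]
By Lemma \ref{lem:CM}, $\|\xi\|_\M\le6mC_0C_Rr_\eps$. Both claims now follow from Proposition \ref{prop:stab} and Lemma \ref{lem:path}(i). The constant is uniform because $D$ is admissible.
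\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
We start with (2). Let $C$ be the constant of Lemma \ref{lem:tube} for $K=\sqrt{2s_0}$.

\emph{Upper bound.} Let $E$ be the event in \eqref{eq:upper}, and suppose that $\P(E)>\e^{-s/\eps}$. Take the tilt of Lemma \ref{lem:cond} with $\lambda=s/\eps$. Since $\Q(E)=1$ and $\frac34+\frac12>1$, there is an $\omega\in E\cap\Omega_0$ with
\[
\|\sqrt\eps\,\Theta(\omega)\|\le\sqrt{2s}+4\sqrt\eps.
\]
Let $\psi$ be the projection of $\sqrt\eps\,\Theta(\omega)$ onto the ball of radius $\sqrt{2s}$. Then $u_x^\psi\in\Phi_x(s)$, and $d_R(Y^\eps_x(\omega),u_x^\psi)\le Cr_\eps$ by Lemma \ref{lem:tube}. This contradicts $\omega\in E$.

\emph{Lower bound.} Write $z=u_x^\psi$ with $\|\psi\|^2\le2s$. Let $\Theta$ be the non-negative multiple of $\psi$ with norm $c=(\|\psi\|/\sqrt\eps-2)_+$. Then $\|\sqrt\eps\,\Theta-\psi\|\le2\sqrt\eps$ and $2c+c^2/2\le s/\eps$. By Girsanov's theorem, there is a tilt $(\Q,\Theta)$ with
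\[
\frac{\ddd\P}{\ddd\Q}=\exp\big(-W^\Q(\Theta)-c^2/2\big).
\]
By Chebyshev's inequality, $W^\Q(\Theta)\le2c$ with $\Q$-probability at least $\frac34$, and on that event the density is at least $\e^{-s/\eps}$. Hence $\P(\Omega_0)\ge\frac12\e^{-s/\eps}$, and Lemma \ref{lem:tube} gives \eqref{eq:lower}.

We turn to (1), using (2) with $D=\{x\}$. Compactness of $\Phi_x(s)$ was noted after Proposition \ref{prop:skel}. If $z\in E^\circ$, then $E$ contains a set $\{d_R(\cdot,z)<\delta\}$. As $r_\eps\to0$, the lower bound in \eqref{eq:LDP} follows from \eqref{eq:lower} with $s=I_x(z)$. If $0\le s<\inf_{\overline E}I_x$, then the compact set $\Phi_x(s)$ has positive $d$-distance from $\overline E$. It therefore has positive $d_R$-distance from $\overline E$ for some $R$. So \eqref{eq:upper} gives $\P(Y^\eps_x\in E)\le\e^{-s/\eps}$ for small $\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:norm}}]
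(1) The number $s_*=s_*(x)$ is the infimum of the good rate function $I_x$ over the closed set $\cE\setminus\cE_0$, so it is attained if finite. The open set $\{N_T>R\}$ contains $\cE\setminus\cE_0$. Hence
\begin{equation}\label{eq:large}
\liminf_{\eps\downarrow0}\eps\log\P(N_T(Y^\eps_x)>R)\ge-s_*\qquad\text{for every }R.
\end{equation}
If $s<s_*$, then $N_T$ is finite and continuous on the compact set $\Phi_x(s)$, hence bounded there. So $I_x>s$ on the closed set $\{N_T\ge R\}$ for large $R$, and the matching upper bound follows.

(2) The assertion about compact $D$ follows from the same compactness argument. Let $R_0\ge1$ bound $N_T$ on $\bigcup_{y\in D}\Phi_y(s_0)$, and put $R=2R_0$. Then $h_R(z,T)\ge1/R$ for all $z$ in this union. Suppose that $\eps$ is so small that $Cr_\eps<1/R$, with $C$ from Lemma \ref{lem:tube} for $K=\sqrt{2s_0}$. By Lemma \ref{lem:path}(ii), the first conclusion of Lemma \ref{lem:tube} then implies $N_T(Y^\eps_x(\omega))<R$, so the second conclusion holds too. Using it in the proof of Theorem \ref{th:main}(2) gives the claim. The events involved are measurable, since Borel subsets of $\M$ are Borel in $\MR(0,T)$.

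(3) By Proposition \ref{prop:skel}, the sets $\Phi_x(s)$ are compact in $\M$. Part (2) applies for every $s_0$, and the LDP follows as in the proof of Theorem \ref{th:main}(1).

(4) Suppose that such an $\tilde I$ exists. If $z\in\cE_0$ and $I_x(z)>s$, choose an open neighbourhood of $z$ in $\cE_0$ whose closure in $\cE$ misses $\Phi_x(s)$. Comparing the lower bound for $\tilde I$ with the upper bound in \eqref{eq:LDP} gives $\tilde I(z)\ge s$. Thus $\tilde I\ge I_x$ on $\cE_0$.

Next we claim that $Y^\eps_x=u^0_x$ a.s.\ on $\{I_x(Y^\eps_x)<\infty\}$. On this event the path is a skeleton solution, so it has finite variation in $X_0$. For each $x^*\in X_0^*$, the quadratic variation $\eps\int_0^T\|B(t,Y^\eps_x)^*x^*\|_U^2\dd t$ of $\langle Y^\eps_x,x^*\rangle$ therefore vanishes a.s.\ on it. Using countably many $x^*$ that separate points, we get $B(\cdot,Y^\eps_x)=0$ a.e. So the path solves \eqref{eq:skel} with zero control, as claimed.

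It follows that for all large $n$, we have $I_x(Y^\eps_x)=\infty$ a.s.\ on $\{N_T(Y^\eps_x)>n\}$. By \eqref{eq:large} and inner regularity, there are $\eps_n\downarrow0$ and compact sets
\[
E_n\subset\{z\in\cE_0:N_T(z)>n,\ I_x(z)=\infty\}\quad\text{with}\quad\P(Y_x^{\eps_n}\in E_n)\ge\e^{-(s_*+1)/\eps_n}.
\]
A convergent sequence in $\cE_0$ meets only finitely many $E_n$, so $E=\bigcup_nE_n$ is closed in $\cE_0$. Now $\inf_E\tilde I=\infty$, whereas $\limsup_{\eps\downarrow0}\eps\log\P(Y^\eps_x\in E)\ge-s_*-1$. This contradicts the upper bound.
\end{proof}

\section{Applications}

\subsection{The blow-up probability for the focusing heat equation}
On the torus $\mathbb T^n$ of volume one, with $n\le3$, consider
\begin{equation}\label{eq:heat}
\ddd Y=(\Delta Y+Y^3)\dd t+\sqrt\eps\dd W,\qquad Y(0)=x\in H^1.
\end{equation}
Here $W$ is cylindrical on $U=H^k$, for an integer $k>1+n/2$, so that $U\into H^1$ is Hilbert--Schmidt. We use the triple $(H^2,H^1,L^2)$. Since
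\[
\|u^3-v^3\|_{L^2}\lesssim(\|u\|_{H^1}^2+\|v\|_{H^1}^2)\|u-v\|_{H^1},
\]
Corollary \ref{cor:L2} applies. The skeleton equation is $u'=\Delta u+u^3+\psi$. The next result shows that both (I) and (II) fail, and that the bound of Theorem \ref{th:norm}(1) is attained.

\begin{theorem}\label{th:heat}
For every $x\in H^1$ and $T>0$, the number $s_*(x)$ is finite and
\[
\lim_{\eps\downarrow0}\eps\log\P\big(\tau(Y^\eps_x)\le T\big)=-s_*(x)=-\min\Big\{\frac12\int_0^T\|\psi\|_{H^k}^2\dd t:\tau(u_x^\psi)\le T\Big\}.
\]
The limit is negative if and only if the deterministic solution $u^0_x$ exists on $[0,T]$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:norm}(1), it remains to prove the lower bound and that $s_*(x)<\infty$. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. The energy $\cH(u)=\frac12|\nabla u|^2-\frac14\|u\|_{L^4}^4$ is continuous on $H^1$, and
\begin{equation}\label{eq:virial}
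(u,\Delta u+u^3)=|\nabla u|^2-4\cH(u)=\tfrac12\|u\|_{L^4}^4-2\cH(u).
\end{equation}
Steps 1 and 2 adapt the deterministic arguments of Cazenave--Lions \cite{CL} and Levine \cite{Lev}.

\emph{Step 1: if $u=u^\psi_x$ explodes at time $\tau$, then $\inf_{t<\tau}\cH(u(t))=-\infty$.} We have
\[
\frac{\ddd}{\ddd t}\cH(u)=-(u'-\psi,u')\le-\tfrac12|u'|^2+\tfrac12|\psi|^2.
\]
Suppose that $\cH(u)$ is bounded below. Then $\cH(u)$ is bounded, $u'\in L^2(0,\tau;L^2)$ and $u\in L^\infty(0,\tau;L^2)$. By \eqref{eq:virial}, $|\nabla u|^2=4\cH(u)+(u,u'-\psi)$ belongs to $L^2(0,\tau)$. So $u\in L^4(0,\tau;H^1)$. Moreover,
\[
\frac{\ddd}{\ddd t}|\nabla u|^2+|\Delta u|^2\le|u^3+\psi|^2\le C\|u\|_{H^1}^4\big(|u|^2+|\nabla u|^2\big)+2|\psi|^2.
\]
Gronwall's lemma now bounds $\|u\|_t$ for $t<\tau$, a contradiction.

\emph{Step 2: for all $L,\delta>0$ there is a $\rho>0$ such that for $\eps\le1$ and $t_0\in[0,T-\delta]$,}
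\begin{equation}\label{eq:concave}
\P\big(\tau(Y)>t_0+\delta,\ \cH(Y(t_0))<-\rho\big)\le2\e^{-2L/\eps},\qquad Y=Y^\eps_x.
\end{equation}
Put $f=\Delta Y+Y^3$ and $y=|Y|^2$. Let $c_0=\frac12\sum_j|\nabla e_j|^2<\infty$, where $(e_j)$ is an orthonormal basis of $U$. Apply It\^o's formula to the Fourier truncations of $Y$ and pass to the limit. With \eqref{eq:virial} and $\|Y\|_{L^4}^4\ge y^2$, this gives for $t_0\le t<\tau(Y)$:
\[
\cH(Y(t))\le\cH(Y(t_0))-\int_{t_0}^t|f|^2\dd r+Z_1(t)+c_0T,\qquad y(t)\ge\int_{t_0}^t\big(y^2-4\cH(Y)\big)\dd r-Z_2(t).
\]
Here $Z_1=-\sqrt\eps\int_{t_0}^\cdot(f,\ddd W)$ and $Z_2=-2\sqrt\eps\int_{t_0}^\cdot(Y,\ddd W)$. Their quadratic variations satisfy $\ddd[Z_1]\le\eps|f|^2\dd t$ and $\ddd[Z_2]\le4\eps y\dd t$.

By the exponential martingale inequality, $Z_i\le L+[Z_i]/\eps$ for both $i$ and all such $t$, outside an event of probability at most $2\e^{-2L/\eps}$. Consider an outcome of the event in \eqref{eq:concave} for which these bounds hold. On $[t_0,t_0+\delta]$ we then have $\cH(Y)\le-\rho+L+c_0T$. Using $y^2-4y\ge\frac14(y+L)^2-\frac12L^2-8$, we obtain
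\[
y(t)+L\ge v(t)\coloneqq\frac14\int_{t_0}^t\big(c^2+(y+L)^2\big)\dd r,\qquad c^2\coloneqq16(\rho-L-c_0T)-2L^2-32.
\]
Choose $\rho$ so that $c=2\pi/\delta$. Since $v'\ge\frac14(c^2+v^2)$, we get $\arctan(v(t_0+\delta)/c)\ge c\delta/4=\pi/2$. This is impossible, which proves \eqref{eq:concave}.

\emph{Step 3: if $\tau(u^\psi_x)<T$, then $\liminf_{\eps\downarrow0}\eps\log\P(\tau(Y^\eps_x)\le T)\ge-\frac12\|\psi\|^2$.} Take $\rho$ from Step 2 for $L=\|\psi\|^2+1$ and $\delta=T-\tau(u^\psi_x)$. By Step 1, there is a $t_0<\tau(u_x^\psi)$ such that the open set
\[
E=\{z\in\cE:\tau(z)>t_0,\ \cH(z(t_0))<-\rho\}
\]
contains $u^\psi_x$. By \eqref{eq:concave}, $\P(\tau(Y^\eps_x)\le T)\ge\P(Y^\eps_x\in E)-2\e^{-2L/\eps}$. The claim follows from Theorem \ref{th:main}(1).

\emph{Step 4: conclusion.} Every skeleton solution $u$ satisfies
\begin{equation}\label{eq:smooth}
u\in H^1_{\mathrm{loc}}(H^j)\cap L^2_{\mathrm{loc}}(H^{j+2})\quad\text{on }(0,\tau(u)\wedge T),\qquad j=0,\dots,k.
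\end{equation}
This is clear for $j=0$. If it holds for some $j<k$, then $u$ is continuous in $H^{j+1}$ on this interval. The inequalities of Moser and Agmon give $\|u^3\|_{H^{j+1}}\lesssim\|u\|_{H^1}\|u\|_{H^2}\|u\|_{H^{j+1}}$. So $u^3+\psi\in L^2_{\mathrm{loc}}(H^{j+1})$, and the linear heat equation yields the case $j+1$.

Choose $b\in(0,T/2)$ with $b<\tau(u^0_x)$, and a smooth $\chi$ with $\chi=1$ on $[0,b/2]$ and $\chi=0$ on $[b,\infty)$. The path
\[
v(t)=\chi(t)u^0_x(t)+(1-\chi(t))(T-2t)^{-1/2}
\]
explodes at $T/2$. Its control $v'-\Delta v-v^3$ is supported in $[b/2,b]$ and lies in $L^2(0,T;H^k)$ by \eqref{eq:smooth}. Hence $s_*(x)<\infty$.

Finally, let $\psi$ attain $s_*(x)$, put $u=u^\psi_x$, and fix $0<a<b<\tau(u)$. For $c>1$, let $\lambda$ be the piecewise linear function with $\lambda(0)=0$ that has slope $c$ while $\lambda\in[a,b]$ and slope $1$ otherwise. Then $u\circ\lambda$ explodes strictly before $T$. It solves the skeleton equation with the control $\psi_c=\psi\circ\lambda+(\lambda'-1)\,u'\circ\lambda$, and
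\[
\|\psi_c\|\le\|\psi\|+(c-1)\|u'\|_{L^2(a,b;H^k)}.
\]
The last norm is finite by \eqref{eq:smooth}. Apply Step 3 to $\psi_c$ and let $c\downarrow1$.
\end{proof}

\subsection{The 3D Navier--Stokes equations with transport noise}
Let $P$ be the Helmholtz projection on $\mathbb T^3$, and consider
\[
\ddd Y=\big(\Delta Y-P(Y\cdot\nabla)Y\big)\dd t+\sqrt\eps\sum_{j\ge1}P\big((b_j\cdot\nabla)Y+g_j\big)\dd W^j,
\]
where $\sum_j(\|b_j\|_{C^1}^2+\|g_j\|_{H^{1/2}}^2)<\infty$. Let $(V,H,V^*)$ consist of the divergence-free fields in $(H^{3/2},H^{1/2},H^{-1/2})$. We have
\[
\|(u\cdot\nabla)v\|_{H^{-1/2}}\lesssim\|(u\cdot\nabla)v\|_{L^{3/2}}\lesssim\|u\|_{H^1}\|v\|_{H^1},
\]
which is the critical case $\alpha=0$, $\beta=\frac34$, $\rho=1$. The pair $(A,\sqrt{\eps_0}B)$ satisfies \cite[Asm.\ 2.1]{T} for small $\eps_0$, so maximal solutions exist for $\eps<\eps_0$. Assumption \ref{ass:coef} is unaffected by rescaling $B$. Hence Theorem \ref{th:main} holds for the maximal strong solutions, uniformly over all initial data in the critical space $H$. No smallness or regularity hypothesis is needed.

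\subsection{The global hypotheses are independent}
Both examples below satisfy \cite[Asm.\ 2.1]{T}, with $V=H$ finite-dimensional.

\begin{example}\label{ex:ito}
Consider $\ddd Y=\sqrt\eps\,Y^2\dd W$ on $\R$, with $Y(0)=1$. The solution is a non-negative local martingale, so it does not explode. The skeleton solution is $u^\psi(t)=(1-\int_0^t\psi\dd r)^{-1}$, whence $s_*=1/(2T)$. By Theorem \ref{th:norm}(4), there is no LDP on $C([0,T])$, although (I) holds.

The Stratonovich version has the additional drift $\eps Y^3$ and the solution $(1-\sqrt\eps W)^{-1}$. It explodes by time $T$ with probability $\e^{-(s_*+o(1))/\eps}$. The two equations have the same skeleton equation and satisfy the same LDP on $\cE$. So the skeleton equation alone does not determine the rate of the explosion probability.
\end{example}

\begin{example}
On $\mathbb C=\R^2$, consider
\[
\ddd Y=\sqrt\eps\,\big(\mathrm i|Y|^2Y\dd W^1+Y\dd W^2\big),\qquad Y(0)=1.
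\]
Here $|u^\psi(t)|=\exp\int_0^t\psi_2\dd r$, so $s_*=\infty$ and the LDP holds on $C([0,T];\R^2)$. On the other hand, It\^o's formula gives
\[
|Y(t)|^4=\frac{Z(t)}{1-2\eps\int_0^tZ\dd r},\qquad Z(t)=\exp\big(4\sqrt\eps\,W^2(t)-2\eps t\big).
\]
Thus, for all $\eps,T>0$, the solution explodes before $T$ with positive probability, and (I) fails.
\end{example}

\end{document}
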